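\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{lemmaa}{Lemma}
\renewcommand{\thelemmaa}{\Alph{lemmaa}}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{assumption}{Assumption}

\renewcommand{\hat}{\widehat}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{Optimal goodness-of-fit tests for discrete response models\\ conditional on the infinite past}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper develops specification tests for dynamic discrete response models that use the entire history of the process, and finds the smallest misspecification that any test can detect. Common diagnostics examine a few lags, or one lag at a time, and the minimax theory of specification testing assumes a finite-dimensional conditioning vector. We construct a nonrandomized test that has correct level in every finite sample, for composite hypotheses and arbitrary regressors, and is consistent against all stationary ergodic alternatives. We then consider alternatives whose memory fades at a geometric rate $\lambda$ and which depend on all past responses and on $q$ values of $d$ continuous regressors. The minimax detection rate is $T^{-2/(4+D)}$, where $D$ solves $D=qd+R_{D/(D+2)}/\log(1/\lambda)$ and $R_s$ is the R\'enyi entropy rate of the responses. Our test attains this rate through an estimated context tree, and adapts to unknown $\lambda$ and $q$ at the cost of an iterated logarithm. If every lag of the regressors may matter, no polynomial rate is attainable: up to a factor $\sqrt{\log T}$, the rate is $\exp\{-2\sqrt{\log(1/\lambda)\log T/d}\,\}$.
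\end{abstract}

\section{INTRODUCTION}

Policy decisions, recession indicators and transaction counts are discrete time series, and they are usually modeled through their distribution given the past, see Basu and de Jong (2007), Kauppi and Saikkonen (2008) and Fokianos et al.\ (2009). Such a model asserts that nothing else in the history helps to predict the next outcome. In this paper we ask how well this assertion can be tested.

The data are $\{Y_t,X_t\}_{t=1}^T$, where $Y_t\in\{1,\ldots,K\}$, $2\le K\le\infty$. After a monotone transformation we take $X_t\in[0,1)^d$, with $d=0$ if there are no regressors. We call $V_t=(Y_{t-1},X_t)$ a \emph{block} and $H_t=(V_t,V_{t-1},\ldots)$ the \emph{history}, with presample entries set to fixed known values. A generic history is $h=((y_0,x_0),(y_1,x_1),\ldots)$. The null hypothesis is
\begin{equation*}
\mathsf H_0:\quad \Pr(Y_t=y\mid H_t)=f_{\theta_0}(y\mid H_t)\ \text{ for some }\theta_0\in\Theta\text{ and all }y,\ t\le T,
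\end{equation*}
where $f_\theta$ is a given family of probability functions. The law of the regressors is left unspecified, and it may depend on past responses. Two standard models illustrate the setup.

\begin{Example}[Dynamic ordered choice]
With thresholds $\mu_1<\cdots<\mu_{K-1}$ and a normal or logistic cdf $F$, as in Basu and de Jong (2007),
\[
\Pr(Y_t\le y\mid H_t)=F(\mu_y-\nu_t),\qquad \nu_t=X_t'\beta+\gamma Y_{t-1}.
\]
\end{Example}

\begin{Example}[Autoregressive index]
As in Kauppi and Saikkonen (2008), the index follows $\nu_t=\varrho\nu_{t-1}+X_t'\beta+\gamma Y_{t-1}$ with $|\varrho|<1$. The probabilities then depend on every lag, with geometrically declining weights.
\end{Example}

Kheifets and Velasco (2017) test $\mathsf H_0$ with a nonrandomized probability integral transform. They regard conditioning on the infinite-dimensional history as infeasible, and so they check the average of the transform and its products at lag one. Simple alternatives escape both checks. For instance, code a binary response as $\pm1$, and let $Y_t$ equal $Y_{t-1}Y_{t-2}$ with conditional probability $3/4$. In the stationary regime, consecutive pairs have the same law as two tosses of a fair coin. Generalized spectral tests use all lags, but one at a time, see Hong (1999), Escanciano and Velasco (2006) and Tao et al.\ (2026), while Martin et al.\ (2026) compare stationary densities. Consistency with an infinite conditioning set is obtained by Bierens (1984) and de Jong (1996) for regression models, and by Ryabko and Astola (2006) and Ryabko (2012) for discrete ergodic processes. These results do not say how large a departure must be in order to be detected.

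That question is the subject of minimax testing. For a Lipschitz function of $D$ continuous variables the detection rate is $T^{-2/(4+D)}$, see Ingster (1993), Spokoiny (1996), Horowitz and Spokoiny (2001) and Guerre and Lavergne (2002). Guay and Guerre (2006) treat dynamic regressions with finitely many lags. Daskalakis et al.\ (2018) and Wolfer and Kontorovich (2020) treat fully specified Markov chains on a finite state space. To our knowledge, no minimax rate is available for testing a conditional distribution against general nonlinear dependence on the infinite past.

We find these rates and give a test that attains them. Suppose that the effect of lag $i$ is at most of order $\lambda^i$, and that all past responses and the regressors $X_t,\ldots,X_{t-q+1}$ may matter. We show that the minimax rate is
\begin{equation}\label{eq:main}
\rho_T=T^{-2/(4+D)},\qquad D=qd+\frac{R_{D/(D+2)}}{\log(1/\lambda)},
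\end{equation}
where $R_s$ is the R\'enyi entropy rate of order $s$ of the process $Y_t$. Thus the infinite past of a discrete response costs a finite, usually fractional, number of dimensions. That number depends on the process being tested, and is determined neither by the number of categories nor by the Shannon entropy. The infinite past of a continuous regressor is much more costly. In that case the rate is slower than any power of $T$, and we find it up to a factor $\sqrt{\log T}$. The same test has level $\alpha$ in finite samples without a bootstrap or any exogeneity condition, and it is consistent against all stationary ergodic alternatives.

Several ingredients are borrowed. Context trees are due to Rissanen (1983), see also B\"uhlmann and Wyner (1999). Partitions adapted to the underlying distribution are used for local minimax density testing by Balakrishnan and Wasserman (2019), which is the closest idea to ours. The equation for $D$ has the form of the equation for the quantization dimension of a fractal measure, see Graf and Luschgy (2000) and Lindsay and Mauldin (2002). We remove the nuisance parameter as in Berger and Boos (1994), and we split the sample as in Wasserman et al.\ (2020) and Kim and Ramdas (2024). The lower bound uses Ingster's random signs. The difficulty there is that the signs also determine which histories are observed.

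Section 2 describes the test, and Section 3 establishes its level and consistency. Section 4 contains the minimax theory, which is the main contribution. Section 5 evaluates the rate in an example and Section 6 concludes. The Appendix collects the proofs.

\section{A TEST BASED ON THE COMPLETE HISTORY}

We work with the residual vectors
\[
e_t(\theta):=\big(\ind{Y_t=y}-f_\theta(y\mid H_t)\big)_{y\ge1},
\]
with Euclidean norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. They involve no added noise, and the centered transform of Kheifets and Velasco (2017) is a linear function of them.

A \emph{box} of depth at most $k$ is a set of histories $A=C_0\times C_1\times\cdots$, where each $C_i$ is the product of a set of categories and a dyadic cube, and $C_i$ is unrestricted for $i\ge k$. Let $\U_k$ be the partition into boxes that records, for every $i<k$, the value $\min(y_i,k)$ and the dyadic cube of side $2^{-k}$ containing $x_i$. Put $n=\lfloor T/5\rfloor$ and use the three segments of time $\I_1=(0,n]$, $\I_2=(2n,3n]$ and $\I_3=(4n,5n]$. The test has the following steps.

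\begin{enumerate}
\item With $c_k^2=\frac12\log(2^{k+2}k|\U_k|/\alpha)$, let $\hat\Theta$ be the set of $\theta\in\Theta$ such that
\begin{equation}\label{eq:step1}
\Big|\sum_{t\in\I_1}e_{t,y}(\theta)\ind{H_t\in A}\Big|\le c_k\sqrt n\quad\text{for all }k\ge1,\ A\in\U_k,\ y\le k.
\end{equation}
Only finitely many of these constraints can bind. If $\hat\Theta$ is empty, reject. Otherwise select any $\hat\theta\in\hat\Theta$, measurably.

\item Using the data in $\I_1$, form a list of $J$ finite partitions into boxes, each with positive weights $\omega_A$. The number $J$ is nonrandom. Put $u=\log(4J/\alpha)$.

\item For each partition in the list, estimate the error of the fitted model by
\[
\hat r(h):=\frac1{n\omega_A}\sum_{t\in\I_2}e_t(\hat\theta)\ind{H_t\in A},\qquad h\in A.
\]
With $N$ the number of boxes and $\eta=\sqrt{u/N}$, compute
\begin{equation}\label{eq:W}
W(\theta):=\eta\sum_{t\in\I_3}\langle\hat r(H_t),e_t(\theta)\rangle-\frac{\eta^2}4\sum_{t\in\I_3}\|\hat r(H_t)\|^2.
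\end{equation}

\item Reject if $\inf_{\theta\in\hat\Theta}W(\theta)\ge u$ for some partition in the list.
\end{enumerate}

Any list gives a valid test. We now describe the partitions that give optimal power when $K<\infty$.

A \emph{word} is a sequence $z=(z_0,\ldots,z_{k-1})$ of categories, of length $|z|=k$. A history \emph{begins with} $z$ if $y_i=z_i$ for $i<k$. Let $m=\max\{2,\lceil(\log T)^{1/4}\rceil\}$ and $\bar k=\lceil(\log T)^2\rceil$. For $|z|\le m$, let $n\hat\pi(z)$ be one plus the number of $t\in\I_1$ for which $H_t$ begins with $z$. For $k=|z|>m$, use the Markov extrapolation
\begin{equation}\label{eq:pihat}
\hat\pi(z):=\prod_{i=0}^{k-m}\hat\pi(z_i,\ldots,z_{i+m-1})\Big/\prod_{i=1}^{k-m}\hat\pi(z_i,\ldots,z_{i+m-2}).
\end{equation}
This assigns probabilities also to long words that were never observed.

Fix $\lambda\in(0,1)$, an integer $q\ge0$ and $\tau>0$. Let $\ell_k$ be the largest power of two not exceeding $\lambda^k$. Read $y_0,y_1,\ldots$ and stop at the first $k\ge1$ for which
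\begin{equation}\label{eq:stop}
\hat\pi(y_0,\ldots,y_{k-1})\,\lambda^{k(qd+2)}\le\tau,
\end{equation}
or at $k=\bar k$ if that comes first. Split the resulting word $z$ according to the dyadic cubes of side $\ell_k$ that contain $x_0,\ldots,x_{q-1}$, and give each box the weight $\omega_A=\hat\pi(z)\ell_k^{qd}$. Let $N(\tau)$ be the total number of boxes. Among the numbers $2^{-j}\ge T^{-3}$, $j\ge1$, take the largest $\tau$ with $\tau^2N(\tau)\le u/n^2$, or the smallest if there is none. We denote this \emph{context tree} partition by $\mathcal T(\lambda,q)$. It looks further back along likely paths than along unlikely ones.

To allow for all lags of the regressors, let $\mathcal D_k(\lambda)$ be the partition that records, for every $i<k$, the category $y_i$ and the dyadic cube of side $\ell_{k-i}$ containing $x_i$. Its $N$ boxes have equal weights $1/N$.

The \emph{full list} consists of all $\mathcal T(\lambda,q)$ and $\mathcal D_k(\lambda)$ with $0\le q\le\lceil\log T\rceil$, $1\le k\le\lceil\log T\rceil$, and $\lambda\in(0,1)$ a multiple of $1/\lceil\log T\rceil$. For this list $u$ is of order $\log\log T$.

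\section{LEVEL AND CONSISTENCY}

The first result makes no assumption on the model, the regressors or the support. Write $g_t(y)=\Pr(Y_t=y\mid H_t)$ for the true probabilities.

\begin{theorem}\label{thm:level}
Under $\mathsf H_0$, the rejection probability is at most $\alpha$ for every $T$. For any process, the following holds with probability at least $1-\alpha/2$: the test rejects unless some $\theta\in\Theta$ satisfies
\[
\Big|\frac1n\sum_{t\in\I_1}\{g_t(y)-f_\theta(y\mid H_t)\}\ind{H_t\in A}\Big|\le\frac{2c_k}{\sqrt n}\quad\text{for all }k\ge1,\ A\in\U_k,\ y\le k.
\]
\end{theorem}

The regressors may be trending and may react to past responses, as inflation reacts to monetary policy. The second statement shows that departures of order $T^{-1/2}$ are detected when they are visible in a fixed box and cannot be absorbed by $\theta$.

For a two-sided stationary process, let $H_t^\infty$ be the history with its actual presample values.

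\begin{assumption}\label{as:omni}
The set $\Theta$ is compact, $f_\theta(y\mid h)$ is continuous in $\theta$, and for each $y$, $\sup_\theta|f_\theta(y\mid H_t)-f_\theta(y\mid H_t^\infty)|\to0$ a.s.
\end{assumption}

The last condition says that the model forgets its initial values.

\begin{theorem}\label{thm:omni}
Suppose that $(Y_t,X_t)$ is stationary and ergodic and Assumption \ref{as:omni} holds. Suppose that for every $\theta$ the law of $Y_t$ given $H_t^\infty$ differs from $f_\theta(\cdot\mid H_t^\infty)$ with positive probability. Then, almost surely, the test rejects for all large $T$.
\end{theorem}

This result uses only Step 1 and follows the reasoning of Bierens (1984) and de Jong (1996). The remaining steps are needed for optimal power.

\section{MINIMAX DETECTION RATES}

From now on $K<\infty$. For $\lambda\in(0,1)$ and $q\in\{0,1,\ldots,\infty\}$, measure the distance between histories by
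\[
\delta(h,h'):=\sup_{i\ge0}\lambda^i\max\big\{\ind{y_i\ne y_i'},\ \ind{i<q}\,|x_i-x_i'|_\infty\big\}.
\]
Lipschitz constants and diameters refer to $\delta$, and $\Lambda:=\log(1/\lambda)$.

\begin{assumption}[Data generating process]\label{as:dgp}
Starting from a fixed $H_1$, the response $Y_t$ is drawn from $g(\cdot\mid H_t)$, and then $X_{t+1}$ is drawn from a density $p(\cdot\mid Y_t,H_t)$.
\begin{enumerate}
\item[(A)] $g\ge1/L$, and $\|g(\cdot\mid h)-g(\cdot\mid h')\|\le L\delta(h,h')$.
\item[(B)] $1/L\le p\le L$, and $|p(x\mid y,h)-p(x\mid y,h')|\le L\lambda^j$ whenever $h$ and $h'$ share their first $j$ blocks.
\end{enumerate}
\end{assumption}

We write $\G(\lambda,q,L)$ for the class of these processes. Part (A) bounds the influence of each lag but places no restriction on the interactions among lags. Conditions of this type are usual for categorical time series, see Fokianos and Truquet (2019). Part (B) is the dynamic version of a design density bounded away from zero and infinity. It permits feedback and requires no smoothness in $x$. Neither $g$ nor $p$ is known to the test.

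\begin{assumption}[Model]\label{as:model}
For all $\theta,\theta'\in\Theta$, the Lipschitz constant of $f_\theta$ is at most $L$, and that of $f_\theta-f_{\theta'}$ is at most $L\sup_h\|f_\theta(\cdot\mid h)-f_{\theta'}(\cdot\mid h)\|$.
\end{assumption}

This expresses that the model is a smooth finite-dimensional family. We verify it for Examples 1 and 2 in Section 7.3.

Each $P\in\G(\lambda,q,L)$ has a unique stationary law $\pi$ of the history, see Lemma \ref{lem:B}. Let $\|\cdot\|_\pi$ be the norm of $L^2(\pi)$, and let $\pi(z)$ be the probability that the history begins with $z$. The distance of $P$ from the model and the R\'enyi entropy rate of its responses are
\[
\Delta(P):=\inf_{\theta\in\Theta}\|g-f_\theta\|_\pi,\qquad
R_s:=\lim_{k\to\infty}\frac1{k(1-s)}\log\sum_{|z|=k}\pi(z)^s,\quad 0<s<1.
\]
Below, $c$ and $C$ are positive constants that may depend on $K,d,\lambda,q,L$ and on the error probabilities, but not on $T$ or $P$. We write $a\asymp b$ for $cb\le a\le Cb$.

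\subsection{The Dimension of the Past}

The next lemma explains how the number $D$ in (\ref{eq:main}) arises.

\begin{lemma}\label{lem:tree}
Let $P\in\G(\lambda,q,L)$ with $q<\infty$. The equation for $D$ in (\ref{eq:main}) has a unique positive solution $D(P)$, and $s=D/(D+2)\in[c,1-c]$. Let $\tau\le1/2$, and let $\mathcal Z$ be a finite set of nonempty words such that every history begins with exactly one of them and
\[
\pi(z)\lambda^{|z|(qd+2)}\asymp\tau,\qquad z\in\mathcal Z.
\]
Split each $z\in\mathcal Z$ by dyadic cubes of side $\asymp\lambda^{|z|}$ for $x_0,\ldots,x_{q-1}$. The $N$ resulting boxes satisfy
\[
|z|\asymp\log(1/\tau),\qquad\pi(A)\lambda^{2|z|}\asymp\tau,\qquad N\asymp\tau^{-s},\qquad\sum_A\pi(A)\,\diam(A)^2\le C\tau^{1-s}.
\]
\end{lemma}

A Lipschitz function is therefore approximated on $N$ boxes with an $L^2$ error of order $N^{-1/D}$, as it would be on a $D$-dimensional cube. We put $\rho_T(P):=T^{-2/(4+D(P))}$.

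\subsection{Power of the Test}

We first give the power that comes from a single partition. The event $\mathcal E$ in the lemma is defined in the Appendix. It depends only on the data in $\I_1$, and its probability tends to one uniformly over $\G(\lambda,q,L)$.

\begin{lemma}\label{lem:power}
Suppose Assumptions \ref{as:dgp}--\ref{as:model} hold, and let $\epsilon>0$. Suppose that on $\mathcal E$ the list contains a partition into $N$ boxes of depth at most $\bar k$ with $\pi(A)\ge T^{-4}$ and $\kappa^{-1}\le\pi(A)/\omega_A\le\kappa$, where $\kappa^6u/N\to0$. For a large enough $C$, if on $\mathcal E$
\begin{equation}\label{eq:power}
\Delta(P)^2\ge C\Big\{\sum_A\pi(A)\,\diam(A)^2+\frac{\kappa^3\sqrt{uN}}T\Big\},
\end{equation}
then the test rejects with probability at least $1-\epsilon-o(1)$, uniformly in $P$.
\end{lemma}

The number of boxes may exceed $T$, so that most of them are never visited. The rule that selects $\tau$ balances the two terms in (\ref{eq:power}) without knowledge of $D$.

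\begin{theorem}\label{thm:upper}
Let $q<\infty$ and suppose Assumption \ref{as:model} holds. For every $\epsilon>0$ there is $C$ such that the test based on the single partition $\mathcal T(\lambda,q)$ satisfies
\[
\liminf_{T\to\infty}\ \inf\big\{P(\mathrm{reject}):P\in\G(\lambda,q,L),\ \Delta(P)\ge C\rho_T(P)\big\}\ge1-\epsilon.
\]
The test based on the full list, which does not depend on $\lambda$, $q$ or $L$, has the same property with $\rho_T(P)$ multiplied by $(\log\log T)^{1/(4+D(P))}$.
\end{theorem}

\subsection{Lower Bound}

Let $P_0\in\G(\lambda,q,L)$ be a null process, with $g=f_{\theta_0}$ and stationary law $\pi$. Call a box \emph{monotone} if $C_i\cap C_{i'}\ne\emptyset$ implies $C_i\subset C_{i'}$ whenever $i<i'$. The boxes of Lemma \ref{lem:tree} and those of $\mathcal D_k(\lambda)$ are monotone.

Take a finite partition into monotone boxes of depth at most $k$, amplitudes $0<a_A\le\bar a$, and functions $\varphi_A$ with values in $[0,1]$ that vanish outside $A$. For signs $\xi_A=\pm1$ and the vector $v=(1,-1,0,\ldots,0)$, let $P_\xi$ have the same $H_1$ and $p$ as $P_0$ and the response probabilities
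\begin{equation}\label{eq:gxi}
g_\xi(\cdot\mid h):=f_{\theta_0}(\cdot\mid h)+\sum_A\xi_Aa_A\varphi_A(h)\,v.
\end{equation}

\begin{lemma}\label{lem:mixture}
Suppose that $k\bar a\to0$ and $T\pi(A)a_A^2\le1$ for all $A$. Let $\bar P$ be the average of $P_\xi$ over all signs. The total variation distance between the laws of the sample under $\bar P$ and $P_0$ is at most
\[
C\Big\{T^2\sum_A\pi(A)^2a_A^4\Big\}^{1/2}+Ck\bar a.
\]
\end{lemma}

The leading term is the one that would arise if the histories were independent draws from $\pi$. The lemma shows that neither their overlap nor their dependence on the signs changes its order.

\begin{theorem}\label{thm:lower}
Let $q<\infty$, suppose Assumption \ref{as:model} holds, and let $P_0\in\G(\lambda,q,L)$ satisfy $\mathsf H_0$. For every $\epsilon>0$ there is $c>0$ with the following property for all large $T$. For any test, randomized or not, that has level $\alpha$ at $P_0$, there is $P\in\G(\lambda,q,2L)$ with the same regressor density as $P_0$ such that
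\[
\Delta(P)\ge c\rho_T(P),\qquad P(\mathrm{reject})\le\alpha+\epsilon.
\]
Moreover, $\rho_T(P)/\rho_T(P_0)\to1$.
\end{theorem}

Theorems \ref{thm:upper} and \ref{thm:lower} show that (\ref{eq:main}) is the exact order of the detection boundary at every null process in the class. The lower bound applies even to a test that knows $\theta_0$ and $p$. Estimating the parameter, learning the law of the regressors and guaranteeing the level in finite samples thus cost at most a constant factor.

\subsection{All Lags of the Regressors}

The case $q=\infty$ corresponds to unrestricted use of the information set of Kheifets and Velasco (2017). For $d\ge1$ put
\[
\rho_T^\infty:=\exp\big\{-2\sqrt{\Lambda\log T/d}\,\big\}.
\]

\begin{theorem}\label{thm:infinite}
Let $q=\infty$ and $d\ge1$, suppose Assumption \ref{as:model} holds, and let $\epsilon>0$. There are $c$ and $C$ such that the following hold for all large $T$.
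\begin{enumerate}
\item[(i)] The test based on the full list has power at least $1-\epsilon$ against every $P\in\G(\lambda,\infty,L)$ with $\Delta(P)\ge C\rho_T^\infty$.
\item[(ii)] If $P_0\in\G(\lambda,\infty,L)$ satisfies $\mathsf H_0$, any test with level $\alpha$ at $P_0$ has power at most $\alpha+\epsilon$ against some $P\in\G(\lambda,\infty,2L)$ with $\Delta(P)\ge c\rho_T^\infty/\sqrt{\log T}$.
\end{enumerate}
\end{theorem}

This makes precise the difficulty noted by those authors. Uniformly powerful tests given the whole information set exist. Their detection boundary shrinks faster than any power of $1/\log T$, but more slowly than any power of $1/T$.

\section{ILLUSTRATION}

Consider a binary response without regressors that repeats its previous value with probability $b$. This is a special case of Example 1. Here $(1-s)R_s=\log\{b^s+(1-b)^s\}$, so $s=D/(D+2)$ solves
\[
b^s+(1-b)^s=\lambda^{-2s}.
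\]
Table 1 reports some solutions. For a fair coin and $\lambda=1/2$, the entire past is as hard to check as one continuous regressor. Persistence lowers the dimension, but by less than the Shannon entropy $R_1$ would suggest. The reason is that the least favorable alternatives place large errors on histories that are rare, though numerous.

\begin{table}[h]
\centering
\caption{Dimension of the past and exponent of the detection rate.}
\medskip
\begin{tabular}{ccccc}
\hline\hline
$\lambda$ & $b$ & $D$ & $R_1/\Lambda$ & $2/(4+D)$\\
\hline
0.5 & 0.5 & 1.00 & 1.00 & 0.40\\
0.5 & 0.9 & 0.80 & 0.47 & 0.42\\
0.8 & 0.5 & 3.11 & 3.11 & 0.28\\
0.8 & 0.9 & 2.09 & 1.46 & 0.33\\
\hline
\end{tabular}
\end{table}

\section{CONCLUSIONS}

A dynamic discrete response model can be tested against its complete history with a guaranteed level and with optimal power. Past responses add a finite dimension to the problem, determined by their R\'enyi entropy rate and the speed at which memory fades. An unlimited number of lags of a continuous regressor rules out polynomial rates.

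Some questions remain. The rate results require a finite support and bounded transition densities, whereas Theorems \ref{thm:level} and \ref{thm:omni} also cover counts. The iterated logarithm in Theorem \ref{thm:upper} has the form that Spokoiny (1996) showed to be necessary for Gaussian data, but we have not proved that it is necessary here. The bounds in Theorem \ref{thm:infinite} differ by a factor $\sqrt{\log T}$. Finally, we have not optimized the constants or studied power in small samples.

\section{APPENDIX}

\subsection{Properties of processes with fading memory}

The coupling in the first lemma is classical, see Bressaud et al.\ (1999). We include the argument because we need general state spaces and transitions that vary with time.

\begin{lemmaa}\label{lem:A}
Let successive blocks have conditional densities $p_t(\cdot\mid h)$ with respect to probability measures that do not depend on $h$. Suppose that $1/C_0\le p_t\le C_0$, and that $|p_t(\cdot\mid h)-p_t(\cdot\mid h')|\le C_0\lambda^j$ when $h,h'$ share their first $j\ge0$ blocks. There are $C$ and $\zeta>1$, depending only on $C_0$ and $\lambda$, such that:
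\begin{enumerate}
\item[(i)] If $h,h'$ share their first $j$ blocks, the densities of any finite stretch of subsequent blocks given $h$ and given $h'$ have ratio at most $\exp(C\lambda^j)$.
\item[(ii)] Processes started from any $h,h'$ can be coupled so that the last step $\sigma$ at which their blocks differ satisfies $\Pr(\sigma>t)\le C\zeta^{-t}$.
\end{enumerate}
\end{lemmaa}

\begin{proof}
The $i$th factors of the two densities have ratio at most $1+C_0^2\lambda^{j+i-1}$, which gives (i).

For (ii), couple each new pair of blocks maximally, and let $\sigma_1$ be the first step at which they differ. From any pair of histories, $\Pr(\sigma_1=i)\le C_0\lambda^{i-1}$ and
\[
\Pr(\sigma_1=\infty)\ge\prod_{i\ge1}\max\{1/C_0,\,1-C_0\lambda^{i-1}\}=:c_0>0.
\]
Hence $\E[\zeta^{\sigma_1}\ind{\sigma_1<\infty}]\le1-c_0/2$ for some $\zeta>1$, uniformly over the pair. Applying this bound again after each disagreement gives $\E\zeta^\sigma\le\sum_{i\ge0}(1-c_0/2)^i=2/c_0$.
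\end{proof}

\begin{lemmaa}\label{lem:B}
Each $P\in\G(\lambda,q,L)$ has a unique stationary law $\pi$, with the following properties.
\begin{enumerate}
\item[(i)] The probability of any event concerning future blocks, given any history, is within a constant factor of its stationary probability. In particular $\pi(zz')\asymp\pi(z)\pi(z')$ for all words $z,z'$.
\item[(ii)] Under $\pi$, the density of one block given finitely many others lies between two positive constants.
\item[(iii)] If $\chi$ depends on the first $k$ blocks, then in the stationary regime $\Var\{\sum_{t=1}^n\chi(H_t)\}\le Cnk\,\E\chi^2$.
\item[(iv)] For $k\ge j$, the stationary probabilities of $Y_t=y$ given $k$ lags of $Y$ and given the most recent $j$ of those lags differ by at most $Ce^{-cj}$.
\end{enumerate}
\end{lemmaa}

\begin{proof}
The block $V_{t+1}$ has density $Kg(y\mid H_t)p(x\mid y,H_t)$ with respect to the uniform law, so Lemma \ref{lem:A} applies. By its part (ii), the law of any finite window converges in total variation as the starting time recedes, and the limit does not depend on the initial history. This gives existence and uniqueness of $\pi$.

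Part (i) follows by averaging Lemma \ref{lem:A}(i), with $j=0$, over $h'$. Changing one block in a window changes its own factor in the joint density by a bounded ratio, and likewise the product of all later factors, by Lemma \ref{lem:A}(i). This proves (ii).

By Lemma \ref{lem:A}(ii), the blocks are uniformly mixing with coefficients $\phi(j)\le C\zeta^{-j}$. The inequality of Ibragimov (1962) bounds the correlation of two square integrable variables that are $j$ steps apart by $2\phi(j)^{1/2}$. Bounding the first $k$ autocorrelations by one gives (iii).

Part (iv) is a version of the regularity of factors of Gibbs measures, see Chazottes and Ugalde (2011). Condition on $H_{t-j}=h$ and on the values of $Y_{t-j},\ldots,Y_{t-1}$. For $t-j\le i<t$, the conditional density of $X_{i+1}$ given the past is then proportional to $p(x\mid Y_i,H_i)\,l_{i+1}(H_{i+1})$. Here $l_{i+1}(\cdot)$ is the probability of the remaining prescribed responses. By Lemma \ref{lem:A}(i), the values of $l_{i+1}$ at two histories that share $j'\ge0$ blocks have ratio at most $\exp(C\lambda^{j'})$. The normalized densities therefore satisfy the hypotheses of Lemma \ref{lem:A}, with a constant that does not depend on the prescribed responses.

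Couple two such conditional processes, started from $h$ and $h'$. Except with probability $Ce^{-cj}$, their histories at time $t$ share at least $\lfloor j/2\rfloor$ blocks. Hence the conditional mean of $g(y\mid H_t)$ varies by at most $Ce^{-cj}$ as $h$ varies. Both probabilities in (iv) are averages of this conditional mean over $h$.
\end{proof}

We write $\|\cdot\|_\infty$ for the supremum of $\|\cdot\|$ over histories. Boxes in $\U_k$, $k\ge K$, have diameter at most $\max(\lambda,1/2)^k$ and probability at least $\exp(-Ck^2)$.

\begin{lemmaa}\label{lem:C}
Suppose Assumptions \ref{as:dgp}--\ref{as:model} hold. There is a fixed $k_0\ge K$ such that, for every difference $b=f_\theta-f_{\theta'}\ne0$, some coordinate of $b$ has constant sign and modulus at least $\|b\|_\infty/(2\sqrt K)$ on some box of $\U_{k_0}$. Consequently $\|b\|_\infty\le C\|b\|_\pi$.
\end{lemmaa}

\begin{proof}
Some coordinate has modulus at least $3\|b\|_\infty/(4\sqrt K)$ at some history. Choose $k_0$ with $L\max(\lambda,1/2)^{k_0}\le1/(4\sqrt K)$ and apply Assumption \ref{as:model} on the box that contains this history.
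\end{proof}

Let $\mathcal E$ be the event on which, for every $A\in\U_m$ and every $y$,
\begin{gather}
\Big|\sum_{t\in\I_1}\ind{H_t\in A}-n\pi(A)\Big|\le n^{3/4}\pi(A),\label{eq:E1}\\
\Big|\sum_{t\in\I_1}\big(\ind{Y_t=y}-g(y\mid H_t)\big)\ind{H_t\in A}\Big|\le\sqrt n\log T.\label{eq:E2}
\end{gather}

\begin{lemmaa}\label{lem:D}
Suppose Assumptions \ref{as:dgp}--\ref{as:model} hold. Then $P(\mathcal E)\to1$ uniformly in $P$. On $\mathcal E$, for large $T$:
\begin{enumerate}
\item[(i)] $1/2\le\hat\pi(z)/\pi(z)\le2$ for all words with $|z|\le\bar k$;
\item[(ii)] $\|f_\theta-f_{\theta'}\|_\infty\le C/\sqrt n$ for all $\theta,\theta'\in\hat\Theta$;
\item[(iii)] $\|g-f_\theta\|_\infty\le1/\bar k$ for all $\theta\in\hat\Theta$.
\end{enumerate}
\end{lemmaa}

\begin{proof}
Both $|\U_m|$ and $\max_{A\in\U_m}1/\pi(A)$ are at most $\exp(Cm^2)=T^{o(1)}$. Couple the process with a stationary one. With probability tending to one, this changes each count by at most $n^{1/4}+m$. Lemma \ref{lem:B}(iii), Chebyshev's inequality and a union bound then give (\ref{eq:E1}). The Azuma--Hoeffding inequality gives (\ref{eq:E2}).

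By (\ref{eq:E1}), each of the at most $2\bar k$ factors in (\ref{eq:pihat}) estimates the corresponding stationary probability with relative error $O(n^{-1/4})$. With the true probabilities substituted, (\ref{eq:pihat}) is the chain rule for $\pi(z)$ with each conditioning set cut to $m-1$ lags. By Lemma \ref{lem:B}(iv) and $g\ge1/L$, the total relative error from this cut is $O(\bar ke^{-cm})=o(1)$. This proves (i).

For (ii), subtract the constraints (\ref{eq:step1}) for $\theta$ and $\theta'$ on the box given by Lemma \ref{lem:C}. By (\ref{eq:E1}) this box is visited at least $cn$ times, so $cn\|f_\theta-f_{\theta'}\|_\infty\le2c_{k_0}\sqrt n$.

For (iii), (\ref{eq:step1}) and (\ref{eq:E2}) show that the sample average of $g-f_\theta$ over each box of $\U_m$ is at most $T^{-1/2+o(1)}$ in norm. Its oscillation on that box is at most $2L\max(\lambda,1/2)^m=o(1/\bar k)$.
\end{proof}

\subsection{Proofs}

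\begin{proof}[\textbf{Proof of Theorem \ref{thm:level}}]
Replace $f_\theta$ by $g_t$ in (\ref{eq:step1}). The summands are then martingale differences with conditional range at most one. By the Azuma--Hoeffding inequality, the probability that some constraint fails is at most
\[
\sum_{k\ge1}2k|\U_k|e^{-2c_k^2}=\alpha/2.
\]
The second statement follows by the triangle inequality. Under $\mathsf H_0$ we also obtain $\Pr(\theta_0\notin\hat\Theta)\le\alpha/2$.

For $t\in\I_3$, the vector $\hat r(H_t)$ is a function of $H_t$. Given $H_t$, the variable $\langle\hat r(H_t),e_t(\theta_0)\rangle$ has mean zero and range at most $\sqrt2\|\hat r(H_t)\|$. Hoeffding's lemma and iterated conditioning give $\E\exp W(\theta_0)\le1$, where we put $\hat r=0$ if $\hat\Theta$ is empty. A rejection with $\theta_0\in\hat\Theta$ requires $W(\theta_0)\ge u$ for some partition, which has probability at most $Je^{-u}<\alpha/2$.
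\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:omni}}]
The partitions $\U_k$ are nested and generate the Borel sets of histories. For each $\theta$ there are thus $k$, $A\in\U_k$ and $y\le k$ for which
\[
\E\big[\big(\ind{Y_t=y}-f_\theta(y\mid H_t^\infty)\big)\ind{H_t^\infty\in A}\big]\ne0.
\]
These expectations are continuous in $\theta$. By compactness, the maximum modulus of finitely many of them is bounded away from zero on $\Theta$. The summands are bounded and continuous in $\theta$, so the ergodic theorem holds uniformly on $\Theta$. By Assumption \ref{as:omni}, replacing $H_t^\infty$ by $H_t$ does not affect the limits. Since $c_k/\sqrt n\to0$ for each $k$, the set $\hat\Theta$ is eventually empty.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:tree}}]
For $s\in[0,1]$ put $\Sigma_k(s)=\sum_{|z|=k}\pi(z)^s$. Lemma \ref{lem:B}(i) gives $\Sigma_{k+l}\asymp\Sigma_k\Sigma_l$. Fekete's lemma, applied in both directions, shows that $\psi(s)=\lim k^{-1}\log\Sigma_k(s)$ exists and that $\Sigma_k(s)\asymp e^{k\psi(s)}$. Note that $\psi(s)=(1-s)R_s$ for $0<s<1$.

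Since $L^{-|z|}\le\pi(z)\le1$, the function
\[
\Psi(s):=\psi(s)+\Lambda\{qd-s(qd+2)\}
\]
has all its difference quotients in $[-C,-2\Lambda]$. Also $\Psi(0)\ge\log2$ and $\Psi(1)=-2\Lambda$. So $\Psi$ has a unique zero $s$, which lies in $[c,1-c]$. With $D=2s/(1-s)$, the equation $\Psi(s)=0$ is the one in (\ref{eq:main}).

Define $w(z)=\pi(z)^s\lambda^{|z|\{s(qd+2)-qd\}}$. Then $w(zz')\asymp w(z)w(z')$, and $\sum_{|z|=k}w(z)\asymp1$ for every $k$. For $k$ larger than all lengths in $\mathcal Z$,
\[
1\asymp\sum_{z\in\mathcal Z}\ \sum_{|z'|=k-|z|}w(zz')\asymp\sum_{z\in\mathcal Z}w(z)\asymp\tau^s\sum_{z\in\mathcal Z}\lambda^{-|z|qd}\asymp\tau^sN.
\]
By Lemma \ref{lem:B}(ii), applied to $q$ blocks in turn, $\pi(A)\asymp\pi(z)\lambda^{|z|qd}$, so that $\pi(A)\lambda^{2|z|}\asymp\tau$. Since $\diam(A)\le C\lambda^{|z|}$, the sum in the lemma is at most $C\tau N\asymp\tau^{1-s}$. Finally, $L^{-|z|}\le\pi(z)\le1$ gives $|z|\asymp\log(1/\tau)$.
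\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:power}}]
Condition on the data in $\I_1$. We may suppose that $\mathcal E$ holds and $\hat\Theta$ is nonempty. Put $r=g-f_{\hat\theta}$ and $e_t=e_t(\hat\theta)$. Let $\bar r_A$ be the $\pi$-average of $r$ on $A$, and $\Gamma=\sum_A\pi(A)\|\bar r_A\|^2$. Since $r$ is $2L$-Lipschitz,
\[
\Gamma\ge\Delta(P)^2-4L^2\sum_A\pi(A)\,\diam(A)^2.
\]
By taking $C$ large in (\ref{eq:power}), we can thus ensure that
\begin{equation}\label{eq:Gamma}
n\Gamma\ge C_1\kappa^3\sqrt{uN}
\end{equation}
for any given constant $C_1$.

Apply Lemma \ref{lem:A}(ii) at time $n+1$, and again at time $3n+1$, each time with a new independent stationary process. Except with exponentially small probability, every history in $\I_2$ and $\I_3$ shares at least $\lfloor n/2\rfloor$ blocks with its stationary counterpart. The box indicators and the responses then coincide, and the residuals differ by $O(\lambda^{n/2})$ uniformly in $\theta$. As $1/\omega_A$ is polynomial in $T$, the effect on $W$ is $o(1)$. We may therefore treat $\I_2$ and $\I_3$ as independent stationary stretches.

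On either stretch, any vector function $\phi$ of the first $\bar k$ blocks satisfies
\begin{equation}\label{eq:var}
\Var\Big\{\sum_t\langle\phi(H_t),e_t\rangle\Big\}\le Cn\|\phi\|_\pi^2.
\end{equation}
To see this, write $e_t=\{e_t-r(H_t)\}+r(H_t)$. The first part gives a martingale with variance at most $2n\|\phi\|_\pi^2$. In the second part, replace $r$ by its value at the history whose blocks beyond the first $\bar k$ are set to a fixed value. By Lemmas \ref{lem:B}(iii) and \ref{lem:D}(iii), the resulting sum has variance at most $Cn\bar k\|r\|_\infty^2\|\phi\|_\pi^2\le Cn\|\phi\|_\pi^2$. The replacement error has second moment at most $Cn^2\lambda^{2\bar k}\|\phi\|_\pi^2$, which is smaller.

Apply (\ref{eq:var}) to each coordinate on each box. The value of $\hat r$ on $A$ has mean $\bar r_A\pi(A)/\omega_A$ and total variance at most $C\pi(A)/(n\omega_A^2)$. Hence
\[
n\,\E\|\hat r\|_\pi^2\le C\kappa^2(n\Gamma+N).
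\]
Next let $M=n\int\langle\hat r,r\rangle\,d\pi$. We have $M=\sum_{t\in\I_2}\langle\phi(H_t),e_t\rangle$, where $\phi=\bar r_A\pi(A)/\omega_A$ on $A$. Thus $\E M\ge n\Gamma/\kappa$ and $\Var\,M\le C\kappa^2n\Gamma$.

Write $S(\theta)$ and $Q$ for the two sums in (\ref{eq:W}). Given $\I_2$, the sum $S(\hat\theta)$ has mean $M$ and variance at most $Cn\|\hat r\|_\pi^2$, and $Q$ has mean $n\|\hat r\|_\pi^2$. By the Markov and Chebyshev inequalities, with probability at least $1-\epsilon$,
\[
Q\le C\kappa^2(n\Gamma+N),\qquad S(\hat\theta)\ge n\Gamma/\kappa-C\kappa\sqrt{n\Gamma+N}.
\]
By Lemma \ref{lem:D}(ii) and the Cauchy--Schwarz inequality, $|S(\theta)-S(\hat\theta)|\le C\sqrt Q$ for all $\theta\in\hat\Theta$. Therefore
\[
\inf_{\theta\in\hat\Theta}W(\theta)\ge\frac{\eta n\Gamma}\kappa-C\eta\kappa\sqrt{n\Gamma}-C\eta^2\kappa^2n\Gamma-C\kappa\sqrt u-C\kappa^2u.
\]
The second and third terms are of smaller order than the first, because $\eta\kappa^3\to0$ and $n\Gamma/\kappa^4\to\infty$. By (\ref{eq:Gamma}) the first term is at least $C_1\kappa^2u$. Since $\kappa,u\ge1$, the right side exceeds $2u$ when $C_1$ is large.
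\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:upper}}]
Both lists contain $\mathcal T(\lambda',q)$ for some $\lambda'$ with $|\lambda'-\lambda|\le1/\log T$. Work on $\mathcal E$, and let $T^{-3}\le\tau\le1/2$. By Lemma \ref{lem:D}(i), the rule (\ref{eq:stop}) stops at a length $k\le C\log T<\bar k$. For such lengths $(\lambda')^k\asymp\lambda^k$.

The inequality in (\ref{eq:stop}) holds at the stopping word and fails one letter earlier, the empty word having probability one. One letter changes $\pi(z)$ by a bounded factor, by Lemma \ref{lem:B}(i). Hence $\pi(z)\lambda^{|z|(qd+2)}\asymp\tau$ for all stopping words. Lemma \ref{lem:tree} applies and gives $N(\tau)\asymp\tau^{-s}$.

The selected $\tau$ therefore satisfies $\tau^{2-s}\asymp u/T^2$. For this $\tau$ we have $\pi(A)\ge c\tau$, $\pi(A)\asymp\omega_A$ and $N\ge T^c$, so Lemma \ref{lem:power} applies with $\kappa$ bounded. Both terms in (\ref{eq:power}) are at most of order
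\[
\tau^{1-s}\asymp(\sqrt u/T)^{2(1-s)/(2-s)}=(\sqrt u/T)^{4/(4+D)}.
\]
Finally, $u$ is constant for a single partition and of order $\log\log T$ for the full list. Apply Lemma \ref{lem:power} with $\epsilon/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:mixture}}]
Switching off the perturbation at times $t\le k$ changes each $P_\xi$ by at most $Ck\bar a$ in total variation. We make this change, and below all times $t,i$ exceed $k$. Expectations are under the joint law of the signs and the data.

Over $k$ steps the likelihood ratio of $P_\xi$ to $P_0$ is at most $(1+C\bar a)^k\le C$. By Lemma \ref{lem:B}(i), for any event $B$ concerning the first $j\le k$ blocks of a history,
\begin{equation}\label{eq:quasi}
P_\xi(H_t\in B\mid H_{t-j})\le C\pi(B).
\end{equation}
Let $N_A$ be the number of visits to $A$. Separating pairs of times less than $k$ apart from the others, we get
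\begin{equation}\label{eq:counts}
\E N_A\le CT\pi(A),\qquad\E N_A^2\le C\{kT\pi(A)+T^2\pi(A)^2\}.
\end{equation}

If $H_i\in A$, observation $i$ contributes the factor $1+\xi_Ab_i$ to the likelihood ratio, where $b_i=a_A\varphi_A(H_i)v_{Y_i}/f_{\theta_0}(Y_i\mid H_i)$. The regressors contribute no factor. Given the observed past the signs are therefore independent, and $\xi_A$ has conditional mean $\tanh Z_{A,t}$, where
\[
Z_{A,t}:=\sum_{k<i<t}\ind{H_i\in A}\,\mathrm{artanh}\,b_i.
\]
On $\{H_t\in A\}$, the law of $Y_t$ given the past under $\bar P$ is $f_{\theta_0}+a_A\varphi_A\tanh(Z_{A,t})\,v$. Use the chain rule, and bound each Kullback--Leibler divergence by the chi-square divergence. This gives
\begin{equation}\label{eq:KL}
\mathrm{KL}(\bar P,P_0)\le C\sum_t\sum_Aa_A^2\,\E\big[Z_{A,t}^2\ind{H_t\in A}\big].
\end{equation}
We split $Z_{A,t}$ into $Z_{A,t-k}$ and the terms from the last $k$ periods.

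Given $\xi$ and a history in $A$, the variable $\mathrm{artanh}\,b_i$ has mean $O(a_A^2)$ and second moment $O(a_A^2)$. Separating the martingale part from the drift and using (\ref{eq:counts}),
\[
\E Z_{A,t-k}^2\le Ca_A^2\E N_A+Ca_A^4\E N_A^2\le CT\pi(A)a_A^2.
\]
The last step uses $k\bar a^2\le1$ and $T\pi(A)a_A^2\le1$. Now $Z_{A,t-k}$ is a function of $H_{t-k}$. By (\ref{eq:quasi}), its contribution to (\ref{eq:KL}) is at most $CT^2\sum_A\pi(A)^2a_A^4$.

By the Cauchy--Schwarz inequality, the recent terms contribute at most
\begin{equation}\label{eq:recent}
Ck\sum_t\sum_{j=1}^k\sum_Aa_A^4\Pr(H_t\in A,\ H_{t-j}\in A).
\end{equation}
Fix $j$, and call $A$ \emph{admissible} if $C_i\cap C_{i+j}\ne\emptyset$ for all $i$. For other boxes the probability in (\ref{eq:recent}) is zero. For an admissible box, (\ref{eq:quasi}) bounds it by $C\pi(A)\pi(A^{(j)})$, where $A^{(j)}$ retains only the constraints $C_0,\ldots,C_{j-1}$.

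An admissible monotone box has $C_i\subset C_{i+j}$ for all $i$. Hence the periodic extension of any point of $C_0\times\cdots\times C_{j-1}$ belongs to $A$. Since the boxes are disjoint, the sets $A^{(j)}$ of the admissible boxes are disjoint too, and their probabilities sum to at most one. It follows that (\ref{eq:recent}) is at most
\[
Ck^2T\max_A\{\pi(A)a_A^4\}\le Ck^2\bar a^2.
\]
Pinsker's inequality completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
Let $s$ correspond to $P_0$ and put $\tau=T^{-2/(2-s)}$. Form the boxes by the rule (\ref{eq:stop}), with the true $\pi$ in place of $\hat\pi$ and no limit on the length. As in the proof of Theorem \ref{thm:upper}, Lemma \ref{lem:tree} applies. For a box $A$ with word $z$ and cubes $B_i$, put $a_A=\varepsilon\lambda^{|z|}$ and
\begin{equation}\label{eq:bump}
\varphi_A(h):=\ind{h\in A}\ind{y_{|z|}=1}\min\Big\{1,\ M_0\min_i\frac{\mathrm{dist}_\infty(x_i,\partial B_i)}{\mathrm{side}(B_i)}\Big\}.
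\end{equation}
Here $M_0$ is a large constant multiple of the number of constrained regressor coordinates. The last factor is one if there are none. Note that $y_{|z|}$ is the first response not recorded by $A$.

\emph{Membership in the class.} Consider two histories. If their stopping words or the following letters differ, their distance is at least $\lambda^{|z|}$ for each of the two words $z$. Otherwise they have the same grid of cubes. On that grid the last factor in (\ref{eq:bump}) vanishes on the boundaries and has Lipschitz constant at most $C\lambda^{-|z|}$. In both cases $g_\xi-f_{\theta_0}$ changes by at most $C\varepsilon\delta(h,h')$. Also $\bar a\le T^{-c}$. So $P_\xi\in\G(\lambda,q,2L)$ for small $\varepsilon$ and large $T$.

Let $\pi_\xi$ be the stationary law of $P_\xi$. By Lemma \ref{lem:B}(i), the probabilities under $\pi_\xi$ and $\pi$ of any event concerning $j$ consecutive blocks are within a factor $Ce^{Cj\bar a}$ of each other. Hence $\pi_\xi(A)\asymp\pi(A)$. Moreover, the functions $\Psi$ of the two processes differ by at most $C\bar a$. Thus $|D(P_\xi)-D(P_0)|\le C\bar a$, and $\rho_T(P_\xi)/\rho_T(P_0)\to1$.

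\emph{Distance from the model.} Put $r=g_\xi-f_{\theta_0}$ and $\Gamma=\sum_A\pi(A)a_A^2$. Let $\Pi$ denote averaging over boxes under $\pi_\xi$, and take all norms in $L^2(\pi_\xi)$. By Lemma \ref{lem:B}(ii), a given coordinate lies within a fraction $1/M_0$ of the boundary of its interval with probability at most $C/M_0$, conditionally on $A$. By the choice of $M_0$, the last factor in (\ref{eq:bump}) therefore equals one with conditional probability at least $1/2$. By the same lemma, the event $y_{|z|}=1$ has probability in $[c,1-c]$ given $A$ and the constrained regressors. So $\varphi_A$ has conditional variance at least $c$ on $A$, and
\[
\|r-\Pi r\|\asymp\|r\|\asymp\sqrt\Gamma.
\]
For $b=f_\theta-f_{\theta_0}$, Assumption \ref{as:model} and Lemma \ref{lem:C} give $\|b-\Pi b\|\le C\|b\|\max_A\diam(A)=o(\|b\|)$. If $\|b\|\le2\|r\|$, then
\[
\|r-b\|\ge\|r-\Pi r\|-\|b-\Pi b\|\ge c\sqrt\Gamma.
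\]
Otherwise $\|r-b\|\ge\|r\|\ge c\sqrt\Gamma$. Thus $\Delta(P_\xi)^2\ge c\Gamma\asymp\varepsilon^2\tau^{1-s}=\varepsilon^2\rho_T(P_0)^2$ for every $\xi$.

\emph{Power.} The boxes have depth at most $C\log T$, and $T\pi(A)a_A^2\le CT\tau=C\tau^{s/2}\to0$. Further,
\[
T^2\sum_A\pi(A)^2a_A^4\asymp\varepsilon^4T^2\tau^{2-s}=\varepsilon^4.
\]
By Lemma \ref{lem:mixture}, the average power of any test with level $\alpha$ at $P_0$ is at most $\alpha+C\varepsilon^2+o(1)$. Choose $\varepsilon$ small, and take a $P_\xi$ whose power does not exceed the average.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:infinite}}]
The partition $\mathcal D_k(\lambda)$ has $N=\exp\{d\Lambda k^2/2+O(k)\}$ boxes, each of diameter at most $\lambda^k$. By Assumption \ref{as:dgp}, their probabilities are within a factor $e^{Ck}$ of $1/N$. For $k=O(\sqrt{\log T})$, the same statements hold, up to a constant in the diameter, if $\lambda$ is replaced by the nearest point of the grid. Put $k_T=2\sqrt{\log T/(d\Lambda)}$, so that $d\Lambda k_T^2/4=\log T$ and $\lambda^{k_T}=\rho_T^\infty$.

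For (i), take $k=\lfloor k_T-C_2\rfloor$ and $\kappa=e^{Ck}$. Then $\kappa^6u/N\to0$ and $\pi(A)\ge T^{-4}$. If the constant $C_2$ is large,
\[
\kappa^3\sqrt{uN}/T\le\exp\{-d\Lambda C_2k_T/2+Ck_T\}\le\lambda^{2k}
\]
for large $T$. Lemma \ref{lem:power} gives the required power when $\Delta(P)\ge C\lambda^k$, and $\lambda^k\asymp\rho_T^\infty$.

For (ii), take $k=\lceil k_T+C_2\rceil$, the boxes of $\mathcal D_k(\lambda)$, the amplitudes $a_A=\varepsilon\lambda^k/k$ and the functions (\ref{eq:bump}). Now $M_0\asymp k$. The last factor in (\ref{eq:bump}) has Lipschitz constant at most $M_0\max_{i<k}\lambda^{-i}/\ell_{k-i}\le Ck\lambda^{-k}$. The arguments for membership and distance in the preceding proof apply again, and give $P_\xi\in\G(\lambda,\infty,2L)$ and
\[
\Delta(P_\xi)\ge c\lambda^k/k\asymp\rho_T^\infty/\sqrt{\log T}.
\]
If $C_2$ is large, $T^2\max_A\pi(A)\le\exp\{-d\Lambda C_2k_T+Ck_T\}\to0$. Since also $k\bar a\to0$, the bound in Lemma \ref{lem:mixture} tends to zero.
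\end{proof}

\subsection{Checking assumptions for the ordered choice models}

Consider Example 2 with $q=\infty$. Let $\Theta$ be compact, with strictly increasing thresholds, $|\varrho|\le\bar\varrho<\lambda$ and $\gamma\ne0$ throughout. The index is $\nu_\theta(h)=\sum_{i\ge0}\varrho^i(x_i'\beta+\gamma y_i)$. It is bounded, so the probabilities are bounded away from zero.

Since $\sum_i(i+1)(\bar\varrho/\lambda)^i<\infty$, the index and its derivatives in $\theta$ are Lipschitz in $h$, uniformly on the convex hull of $\Theta$. The same is then true of $f_\theta$ and its derivatives. This gives Assumption \ref{as:omni}, Assumption \ref{as:dgp}(A) for $g=f_\theta$, and the bound $C\|\theta-\theta'\|$ for the Lipschitz constant of $f_\theta-f_{\theta'}$.

Conversely, let $\|f_\theta-f_{\theta'}\|_\infty=\varepsilon$. As $F'$ is bounded below on compact sets, the arguments $\mu_y-\nu_\theta(h)$ under the two parameters differ by at most $C\varepsilon$ for all $y$ and $h$. Varying $x_0$, $y_0$ and $y_1$ one at a time shows that $\beta$, $\gamma$ and $\varrho\gamma$ differ by at most $C\varepsilon$. Because $\gamma$ is bounded away from zero, so do the values of $\varrho$, and then those of the thresholds. Hence $\|\theta-\theta'\|\le C\varepsilon$, and Assumption \ref{as:model} holds.

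Example 1 is the case in which $\varrho=0$ is fixed. The same argument applies for any $\lambda$ and any $q\ge1$, with no restriction on $\gamma$. Without regressors, both examples are covered with $q=0$.

\section*{REFERENCES}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Balakrishnan, S. and L. Wasserman (2019). Hypothesis testing for densities and high-dimensional multinomials: sharp local minimax rates. \emph{Annals of Statistics} 47, 1893--1927.
\item Basu, D. and R. de Jong (2007). Dynamic multinomial ordered choice with an application to the estimation of monetary policy rules. \emph{Studies in Nonlinear Dynamics and Econometrics} 11(4).
\item Berger, R. L. and D. D. Boos (1994). P values maximized over a confidence set for the nuisance parameter. \emph{Journal of the American Statistical Association} 89, 1012--1016.
\item Bierens, H. J. (1984). Model specification testing of time series regressions. \emph{Journal of Econometrics} 26, 323--353.
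\item Bressaud, X., R. Fern\'andez and A. Galves (1999). Decay of correlations for non H\"olderian dynamics. A coupling approach. \emph{Electronic Journal of Probability} 4(3).
\item B\"uhlmann, P. and A. J. Wyner (1999). Variable length Markov chains. \emph{Annals of Statistics} 27, 480--513.
\item Chazottes, J.-R. and E. Ugalde (2011). On the preservation of Gibbsianness under symbol amalgamation. In \emph{Entropy of Hidden Markov Processes and Connections to Dynamical Systems}. Cambridge University Press.
\item Daskalakis, C., N. Dikkala and N. Gravin (2018). Testing symmetric Markov chains from a single trajectory. \emph{Proceedings of the Conference on Learning Theory}.
\item de Jong, R. M. (1996). The Bierens test under data dependence. \emph{Journal of Econometrics} 72, 1--32.
\item Escanciano, J. C. and C. Velasco (2006). Generalized spectral tests for the martingale difference hypothesis. \emph{Journal of Econometrics} 134, 151--185.
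\item Fokianos, K., A. Rahbek and D. Tj{\o}stheim (2009). Poisson autoregression. \emph{Journal of the American Statistical Association} 104, 1430--1439.
\item Fokianos, K. and L. Truquet (2019). On categorical time series models with covariates. \emph{Stochastic Processes and their Applications} 129, 3446--3462.
\item Graf, S. and H. Luschgy (2000). \emph{Foundations of Quantization for Probability Distributions}. Springer.
\item Guay, A. and E. Guerre (2006). A data-driven nonparametric specification test for dynamic regression models. \emph{Econometric Theory} 22, 543--586.
\item Guerre, E. and P. Lavergne (2002). Optimal minimax rates for nonparametric specification testing in regression models. \emph{Econometric Theory} 18, 1139--1171.
\item Hong, Y. (1999). Hypothesis testing in time series via the empirical characteristic function: a generalized spectral density approach. \emph{Journal of the American Statistical Association} 94, 1201--1220.
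\item Horowitz, J. L. and V. G. Spokoiny (2001). An adaptive, rate-optimal test of a parametric mean-regression model against a nonparametric alternative. \emph{Econometrica} 69, 599--631.
\item Ibragimov, I. A. (1962). Some limit theorems for stationary processes. \emph{Theory of Probability and its Applications} 7, 349--382.
\item Ingster, Yu. I. (1993). Asymptotically minimax hypothesis testing for nonparametric alternatives, I--III. \emph{Mathematical Methods of Statistics} 2.
\item Kauppi, H. and P. Saikkonen (2008). Predicting U.S. recessions with dynamic binary response models. \emph{Review of Economics and Statistics} 90, 777--791.
\item Kheifets, I. and C. Velasco (2017). New goodness-of-fit diagnostics for conditional discrete response models. \emph{Journal of Econometrics} 200, 135--149.
\item Kim, I. and A. Ramdas (2024). Dimension-agnostic inference using cross U-statistics. \emph{Bernoulli} 30, 683--711.
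\item Lindsay, L. J. and R. D. Mauldin (2002). Quantization dimension for conformal iterated function systems. \emph{Nonlinearity} 15, 189--199.
\item Martin, V., Y. Nishiyama, J. Stachurski and Y. Xie (2026). A new approach to goodness of fit for ergodic Markov processes. arXiv:2608.03088.
\item Rissanen, J. (1983). A universal data compression system. \emph{IEEE Transactions on Information Theory} 29, 656--664.
\item Ryabko, B. and J. Astola (2006). Universal codes as a basis for time series testing. \emph{Statistical Methodology} 3, 375--397.
\item Ryabko, D. (2012). Testing composite hypotheses about discrete ergodic processes. \emph{TEST} 21, 317--329.
\item Spokoiny, V. G. (1996). Adaptive hypothesis testing using wavelets. \emph{Annals of Statistics} 24, 2477--2498.
\item Tao, Y., F. Jiang and X. Shao (2026). Generalized spectral testing with sample splitting. arXiv:2605.29315.
\item Wasserman, L., A. Ramdas and S. Balakrishnan (2020). Universal inference. \emph{Proceedings of the National Academy of Sciences} 117, 16880--16890.
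\item Wolfer, G. and A. Kontorovich (2020). Minimax testing of identity to a reference ergodic Markov chain. \emph{Proceedings of the International Conference on Artificial Intelligence and Statistics}.
\end{list}

\end{document}
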